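# Higher-nodal collective modes determine the equation of state of a resonantly interacting Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequencies of higher-nodal axial modes in a cigar-shaped unitary Fermi gas depend on temperature, and their measurement has served as a consistency test of the equation of state. We show that they contain the entire equation of state. For the one-dimensional first-sound equation, we prove that the $k=2$ frequency as a function of $T/T_F$ fixes it uniquely, across the superfluid transition and without any model or analyticity assumption. Errors in the frequency curve and in the thermodynamics of the trapped gas bound each other linearly. For the mean squared frequency excited by a cubic pulse, we solve the inverse problem in closed form. This solution is exact in one-dimensional two-fluid hydrodynamics, including the coupling to second sound. It expresses the energy, the absolute temperature and the Bertsch parameter as integrals over the frequency curve, and the variance of the same response gives the superfluid density. We also show that any one mode with $k\ge2$ determines all virial coefficients.

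## I. Introduction

Collective frequencies are among the most accurately measurable properties of a trapped quantum gas [1]. Their ratios to the trap frequency require no calibration of lengths or densities. They are usually interpreted by assuming an equation of state (EOS), computing the frequencies, and comparing with experiment.

The EOS of the unitary Fermi gas is a single universal function [2], which has been obtained from density profiles [3,4]. The elementary modes are blind to it [5]. The higher-nodal axial modes are not, and their temperature dependence was measured by Tey *et al.* [6] and Sánchez Guajardo *et al.* [7]. The $k=2$ data agree very well with one-dimensional (1D) hydrodynamics [8,9] evaluated with the EOS of Ref. [4]. Liu and Hu [10] later included the coupling to second sound numerically. Such agreement leaves open whether a substantially different EOS could give the same frequencies. Moreover, the temperatures in Refs. [6,7] were assigned using the EOS under test.

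The closest earlier work on the inverse problem is that of Combescot and Leyronas [11]. They proposed to reconstruct the zero-temperature relation $\mu(n)$ from mode frequencies, proceeding iteratively from a known limit. At unitarity, however, the zero-temperature frequencies do not even depend on the Bertsch parameter $\xi$. In a uniform gas the sound speed gives the energy directly [12], but a trapped mode averages over all degrees of degeneracy present in the cloud. In Sturm–Liouville theory, a potential can be recovered from one eigenvalue as a known point perturbation is moved [13]; here the moving profile is itself the unknown. We know of no uniqueness or stability theorem for the present problem.

In this Article we establish both. We specify the model (Sec. II), derive an exact integral equation and two sum rules (Sec. III), and present the resulting inversion (Sec. IV). The Appendix contains the uniform estimates. All results are analytical.

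## II. Theoretical framework

We use the dissipationless 1D hydrodynamics of Refs. [8,9] in the local density approximation. The pressure of the uniform gas is $k_BTf_p(x)/\lambda_T^3$, where $x=\mu/k_BT$ and $\lambda_T$ is the thermal wavelength. We set $f_n=f_p'$ and $f_q=\int_{-\infty}^xf_p$, and measure $z$ in units of $(k_BT/m\omega_z^2)^{1/2}$. A cloud with central value $x_0$ is described by
$$
\nu(z)=f_n(x_0-\tfrac12z^2),\qquad n(z)=f_p(x_0-\tfrac12z^2),\qquad p(z)=f_q(x_0-\tfrac12z^2). \tag{1}
$$
Here $n$ and $p$ are proportional to the linear density $n_1$ and the radially integrated pressure $P_1$. They obey $p'=-zn$ and $n'=-z\nu$. Brackets $\langle\cdot\rangle$ denote averages with weight $n$.

The first-sound equation, Eq. (1) of Ref. [7], reads
$$
-(pv')'=\Lambda nv,\qquad \omega^2=(1+\tfrac75\Lambda)\,\omega_z^2 . \tag{2}
$$
Its finite-energy solutions have simple eigenvalues $\Lambda_0=0<\Lambda_1=1<\Lambda_2<\dots$. The $k$th solution has $k$ zeros and parity $(-1)^k$. Below $T_c$, Eq. (2) neglects counterflow, which we restore in Sec. III D.

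With $\bar\omega$ the geometric mean trap frequency, the reduced atom number is
$$
\mathcal N(x_0)=N\Big(\frac{\hbar\bar\omega}{k_BT}\Big)^3=\frac13\Big(\frac{T_F}{T}\Big)^3=\frac1{\sqrt{2\pi}}\int n\,dz=(If_p)(x_0), \tag{3}
$$
where $If(x)=\pi^{-1/2}\int_0^\infty f(x-y)\,y^{-1/2}dy$ is the Abel transform. Since $I^2$ is ordinary integration, $f_p=I\mathcal N'$. Knowing $\mathcal N(x)$ is therefore equivalent to knowing the EOS.

Define $\Omega=\int_{-\infty}^{x_0}\mathcal N$ and $\Psi=\int_{-\infty}^{x_0}\Omega$. Integration by parts and the virial theorem [14] give
$$
\langle z^2\rangle=\frac{\Omega}{\mathcal N},\qquad \langle z^4\rangle=\frac{3\Psi}{\mathcal N},\qquad E=3Nk_BT\,\frac{\Omega}{\mathcal N}. \tag{4}
$$

We call an EOS *admissible* on $(-\infty,X]$ if $g=\frac12e^{-x}f_n$ is continuous and positive, with $|g-1|\le Be^x$ for some $B$. This asks only for a positive, continuous density with the correct dilute limit, and it allows a superfluid transition. By a *class* $\mathcal K$ we mean a convex set of admissible EOS for which the functions $g$ share the constant $B$, a positive lower bound, and a modulus of continuity. Any two admissible EOS lie in such a class, namely the segment joining them.

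## III. Inversion procedures

### A. Response of a frequency to the equation of state

We normalize a mode by $\langle v^2\rangle=1$. First-order perturbation theory gives $\delta\Lambda\int n=\int(\delta p\,v'^2-\Lambda\,\delta n\,v^2)$. Using $\delta p(z)=\int_{|z|}^\infty z'\delta n\,dz'$, we obtain
$$
\delta\Lambda=\frac{\int\delta n\,\Phi\,dz}{\int n\,dz},\qquad \Phi(z)=z\int_0^zv'^2dz'-\Lambda v^2 . \tag{5}
$$
The function $\Phi$ is even.

Let $f_p$ change by $h=O(e^{2x})$, so that $\mathcal N$ changes by $H=Ih$. At fixed $T/T_F$ the central value shifts by $\delta x_0=-H(x_0)/\mathcal N'(x_0)$, and $\delta n=h(x_0-\frac12z^2)+\nu\,\delta x_0$. Since $\int\delta n=0$, we may replace $\Phi$ by $\Phi-\Phi(0)$ in Eq. (5). The result is
$$
\mathcal N\,\delta\Lambda=-a\,H(x_0)+\int_0^\infty K(y)\,H(x_0-y)\,dy , \tag{6}
$$
with
$$
a=\frac{\int\nu\,[\Phi-\Phi(0)]\,dz}{\int\nu\,dz}=\Lambda v(0)^2+\mathcal N\frac{d\Lambda}{d\mathcal N}, \tag{7}
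$$
$$
K(y)=\frac{2}{\pi r}\int_0^{\pi/2}\Phi'(r\sin\alpha)\sin\alpha\,d\alpha,\qquad r=\sqrt{2y}. \tag{8}
$$
The second form of $a$ follows from Eq. (5) with $\delta n=\nu\,\delta x_0$.

To verify the kernel, change from $(r,\alpha)$ to Cartesian coordinates with $z=r\sin\alpha$ and integrate over $r\cos\alpha$. For $j\ge2$,
$$
\int_0^\infty\!Ke^{-jy}dy=\int_0^\infty\!\Phi'\,\mathrm{erfc}\big(z\sqrt{j/2}\big)\,dz=\sqrt{\frac{j}{2\pi}}\int[\Phi-\Phi(0)]\,e^{-jz^2/2}dz .
$$
As $Ie^{jx}=j^{-1/2}e^{jx}$, this is the required identity for $h=e^{jx}$. Both sides of that identity are convolutions with $h$, so it holds in general by uniqueness of the Laplace transform. The same change of variables gives
$$
\int_0^\infty|K|\,e^{-jy}dy\le\int_0^\infty|\Phi'|\,e^{-jz^2/2}dz. \tag{9}
$$

For the $k=2$ mode of a classical gas, $v=(z^2-1)/\sqrt2$ and $\Phi=-1+2z^2-z^4/3$. Hence
$$
a=1,\qquad K(y)=2-y. \tag{10}
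$$

### B. Positivity for the $k=2$ mode

Equation (6) is a Volterra equation of the second kind as long as $a\neq0$. This is not evident from Eq. (7), because $d\Lambda/d\mathcal N$ takes both signs. We now prove that $a>0$ for $k=2$, for every admissible EOS and at every temperature.

Choose $v(0)<0$. On $z>0$ the function $v$ changes sign once, and $\int_0^\infty nv=0$. Therefore $pv'=\Lambda\int_z^\infty nv>0$ for $z>0$. Next define
$$
\chi=p\,(zv'-\Lambda v)=\frac{p^2}{n}v''.
$$
Equation (2) gives $\chi'=-(\Lambda-1)pv'$. Since $\chi$ is integrable and $\Lambda>1$, it follows that $\chi=(\Lambda-1)\int_z^\infty pv'>0$.

Differentiating $\Phi$ twice and using Eq. (2), we find
$$
\Phi''=2\frac pn\,v''^2-2(\Lambda-1)v'^2=\frac2p\,(\chi v')'.
$$
Let $\Gamma(z)=\int_z^\infty(z'-z)\nu(z')\,dz'$. Then
$$
\int_0^\infty\nu\,[\Phi-\Phi(0)]\,dz=\int_0^\infty\Gamma\,\Phi''dz=-2\int_0^\infty\Big(\frac\Gamma p\Big)'\chi\,v'\,dz . \tag{11}
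$$
The middle integral converges absolutely, because $\Gamma=O\big(e^{-z^2/2}/(1+z^2)\big)$ and $\Phi''=O\big(v^2+(1+z^2)v'^2\big)$. The boundary term $\Gamma\chi v'/p$ vanishes at $z=0$. It is also integrable, so it tends to zero along a sequence $z\to\infty$.

It remains to show that $\Gamma/p$ decreases. Put $M=\int_z^\infty\nu$, and let an overbar denote the average over $z'>z$ with weight $\nu(z')$. Then
$$
n=M\,\overline{z'},\qquad \Gamma=M\,\overline{(z'-z)},\qquad p=\tfrac12M\,\overline{z'(z'-z)(z'+z)} .
$$
We have $\frac12(z'+z)>z$, and $\overline{z'(z'-z)}\ge\overline{z'}\;\overline{(z'-z)}$ because a variance is nonnegative. Thus $pM>zn\Gamma$, and
$$
p^2(\Gamma/p)'=zn\Gamma-pM<0 .
$$
Equation (11) is therefore positive, which proves $a>0$.

### C. Comparing two equations of state

We now remove the restriction to infinitesimal changes. Join two members of $\mathcal K$ by $f_p^{(\tau)}=(1-\tau)f_p^{(0)}+\tau f_p^{(1)}$. Then $\mathcal N_\tau=\mathcal N_0+\tau H$, with $H=\mathcal N_1-\mathcal N_0$.

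Fix $x\le X$, set $\mathcal N=\min\{\mathcal N_0(x),\mathcal N_1(x)\}$, and define $x_\tau$ by $\mathcal N_\tau(x_\tau)=\mathcal N$. Then $x_\tau\le x$, with equality at one end of the segment. Along the segment,
$$
\frac{dx_\tau}{d\tau}=-\frac{H(x_\tau)}{\mathcal N_\tau'(x_\tau)},\qquad \frac{dH(x_\tau)}{d\tau}=-\frac{H'(x_\tau)}{\mathcal N_\tau'(x_\tau)}\,H(x_\tau).
$$
Uniformly on $\mathcal K$, the functions $\mathcal N_\tau$ and $\mathcal N_\tau'$ are bounded above and below by multiples of $e^x$, while $H$ and $H'$ are $O(e^{2x})$. Hence $x-x_\tau=O(e^x)$, and $H(x_\tau)=e^{\kappa_\tau}H(x)$ with $\kappa_\tau=O(e^x)$.

Integrating Eq. (6) over $\tau$ gives the exact relation
$$
\mathcal N\big[\Lambda^{(1)}(\mathcal N)-\Lambda^{(0)}(\mathcal N)\big]=-\bar a(x)H(x)+\int_0^\infty\bar K(x,y)\,H(x-y)\,dy, \tag{12}
$$
where
$$
\bar a=\int_0^1a_\tau e^{\kappa_\tau}d\tau,\qquad \bar K=\int_0^1K_\tau(y-x+x_\tau)\,d\tau ,
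$$
and $K_\tau$ vanishes for negative argument. For $k=2$ we have $\bar a>0$, however different the two EOS are.

### D. Sum rules in the presence of second sound

Let $n_{s1}$, $n_{n1}$ and $s_1$ be the linear superfluid, normal and entropy densities. Let $V$ be the mean velocity and $U=v_n-v_s$. In physical units, the linearized two-fluid equations of Ref. [9] become
$$
\begin{aligned}
\partial_t\delta n_1&=-\partial_z(n_1V), & \partial_t\delta s_1&=-\partial_z\big[s_1(V+n_{s1}U/n_1)\big],\\
mn_1\partial_tV&=-n_1\partial_z\delta\mu-s_1\partial_z\delta T, & mn_{n1}\partial_tU&=-s_1\partial_z\delta T .
\end{aligned} \tag{13}
$$
They imply $\partial_t^2(V,U)=-\mathcal L(V,U)$. The operator $\mathcal L$ is symmetric in the scalar product defined by the kinetic energy $\frac m2\int(n_1V^2+n_{s1}n_{n1}U^2/n_1)\,dz$.

Apply a short pulse of a potential proportional to $\varphi=z^3/3-\langle z^2\rangle z$. It leaves the densities unchanged and produces $U=0$ and $V\propto u=z^2-\langle z^2\rangle$. The subsequent signal is
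$$
\frac{d}{dt}\int\varphi\,\delta n_1\,dz\propto\int n_1uV\,dz\propto\sum_iw_i\cos\omega_it ,
$$
where $w_i$ is the fraction of the energy deposited in mode $i$. The sum includes second-sound modes. Let $W$ and $\sigma^2$ be the mean and variance of $\omega_i^2/\omega_z^2$ with these weights. As in the usual sum-rule method [1,15], both follow from $\mathcal L(u,0)$.

Take $V=u$ just after the pulse. Since $n_1$ and $s_1$ are homogeneous of degree $5/2$ in the local $(\mu,T)$, the first line of Eq. (13) is then solved by
$$
\partial_t\delta T=-\tfrac25T\,\partial_zu,\qquad \partial_t\delta\mu=-\tfrac25\mu\,\partial_zu-u\,\partial_z\mu .
$$
We insert this into the second line and use $\mu n_1+Ts_1=\frac72P_1$. In the reduced coordinate,
$$
\partial_t^2V=-\omega_z^2\Big[u+\frac{14}5\Big(z^2-\frac pn\Big)\Big],\qquad \partial_t^2U=\frac45\,\omega_z^2\,\frac{s_1}{k_Bn_{n1}} .
$$
The scalar product with $(u,0)$ gives the mean, and the squared norm gives the variance:
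$$
W=1+\tfrac75\bar\Lambda,\qquad \bar\Lambda=\frac{4A}{3A-1},\qquad A=\frac{\Psi\mathcal N}{\Omega^2}, \tag{14}
$$
$$
\sigma^2=\frac{49\langle\rho^2\rangle+16\langle\bar s^2\,n_{s1}/n_{n1}\rangle}{25\langle u^2\rangle}. \tag{15}
$$
Here $\rho=2z^2-2p/n-\bar\Lambda u$, and $\bar s=\frac72f_q/f_p-x$ is the local entropy per particle in units of $k_B$.

Equation (14) coincides with the variational $k=2$ formula of Refs. [6,7,9], with $t_2=5A/3$. That formula is thus the exact centroid of the response, whatever the superfluid density.

## IV. Results

### A. Uniqueness and stability

Consider two EOS in a class $\mathcal K$, and let $\mathcal N_{\max}=\min\{\mathcal N_0(X),\mathcal N_1(X)\}$. We measure their distance through the $k=2$ eigenvalues of Eq. (2), and through their thermodynamics:
$$
d_\omega=\sup_{\mathcal N\le\mathcal N_{\max}}\frac{|\Lambda_2^{(1)}(\mathcal N)-\Lambda_2^{(0)}(\mathcal N)|}{\mathcal N},\qquad
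d_{\rm EOS}=\sup_{x\le X}e^{-2x}|\mathcal N_1(x)-\mathcal N_0(x)| .
$$

**Result 1.** *There is a constant $C$, depending only on $\mathcal K$ and $X$, such that*
$$
C^{-1}d_\omega\le d_{\rm EOS}\le C\,d_\omega,\qquad \sup_{x\le X}\big|f_p^{(1)}-f_p^{(0)}\big|\le C\,d_\omega^{1/2}. \tag{16}
$$
*In particular, the curve $\omega_{k=2}(T/T_F)$ above any given temperature determines the EOS at all values of $\mu/k_BT$ reached in these clouds.*

The first two inequalities follow from Eq. (12) and $\bar a>0$, as shown in Appendix 2. For the last one, write $f_p^{(1)}-f_p^{(0)}=IH'$ and split the Abel integral at $y=y_0$. The part $y<y_0$ is at most $2(y_0/\pi)^{1/2}\sup|H'|$, and $H'$ is bounded uniformly on $\mathcal K$. After integration by parts, the rest is at most $2(\pi y_0)^{-1/2}\sup|H|$. Choosing $y_0=d_{\rm EOS}$ completes the proof.

If the virial regime is taken as known, $d_\omega$ involves only a finite temperature interval. Any EOS in $\mathcal K$ that fits the frequencies there then has nearly the correct trap thermodynamics, with an error proportional to the misfit.

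### B. Explicit inversion and the Bertsch parameter

For the centroid $W$ the inverse can be written down. Let $\theta=T/T_F$ and $\epsilon=E/E_0$, with $E_0=\frac34Nk_BT_F$. Equation (14) gives
$$
A=\frac{5(W-1)}{15W-43}.
$$

**Result 2.** *In the two-fluid theory (13), with positive heat capacity and any superfluid density,*
$$
\frac E{E_0}=4\theta\,\sqrt{\frac{15W-43}{33-5W}}\;\exp\int_\theta^\infty R\,\frac{d\theta'}{\theta'},\qquad R=\frac{6(5W-19)}{33-5W}, \tag{17}
$$
$$
\frac T{T_F}=\frac\epsilon4\,\Big[\frac{7(21-5W)}{15W-43}\Big]^{1/5}\exp\Big[-\frac67\int_\epsilon^\infty\frac{5W-19}{21-5W}\,\frac{d\epsilon'}{\epsilon'}\Big]. \tag{18}
$$
*Outside the integrals, $W$ is evaluated at the state in question. With $\Theta$ the step function, the Bertsch parameter is*
$$
\xi=\frac{80}{3}\exp\Big\{2\int_0^\infty\big[R(\theta)-\Theta(1-\theta)\big]\frac{d\theta}{\theta}\Big\}. \tag{19}
$$

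To derive these formulas, differentiate $\Psi=A\Omega^2/\mathcal N$ and use $d\Psi=\Omega\,d\Omega/\mathcal N$. This gives $(2A-1)\,d\ln\Omega=A\,d\ln\mathcal N-dA$. By Eqs. (3) and (4), $\mathcal N\propto\theta^{-3}$ and $\Omega\propto\epsilon\,\theta^{-4}$, so
$$
(2A-1)\,d\ln\epsilon+dA=(5A-4)\,d\ln\theta . \tag{20}
$$

Neither coefficient vanishes at finite temperature. First, $2\Psi\mathcal N-\Omega^2$ vanishes at $x_0=-\infty$ and has derivative $2\Psi\mathcal N'>0$, so $2A>1$. Second, Eq. (20) implies
$$
d\big[(5A-4)\theta^{-5}\big]=-5\theta^{-5}(2A-1)\,d\ln\epsilon .
$$
The bracket therefore decreases with $\theta$ and tends to zero at infinity, so $5A>4$.

We can thus integrate Eq. (20) for either variable. We start from the classical limit, where $A=1+O(\theta^{-3})$ and $\epsilon/4\theta\to1$, and obtain Eqs. (17) and (18). Integrating a scale-invariance relation from the dilute regime is also the strategy that Ref. [4] applied to static data. For $\theta\to0$ we have $\epsilon\to\sqrt\xi$, $W\to21/5$ and $R\to1$, which gives Eq. (19).

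The full EOS follows from $dx_0=d\Omega/\mathcal N$, with $x_0-\ln(\mathcal N/2)\to0$ in the dilute limit, and from $f_p=I\mathcal N'$.

Equation (18) removes the need for an EOS in thermometry. It converts the model-independent energy $E/E_0$, already recorded in Refs. [6,7], into an absolute temperature. Equation (19) shows that $\xi$, absent from the zero-temperature frequency, is encoded in the temperature at which the frequency crosses over to its classical value.

### C. Modes of arbitrary order

Write the virial expansion as $f_p=2\sum_jb_je^{jx}$, with $b_1=1$.

**Result 3.** *Let $k\ge2$. If two admissible EOS first differ in their $j$th virial coefficient, by $\delta b_j$, then as $\mathcal N\to0$*
$$
\Lambda_k^{(1)}-\Lambda_k^{(0)}=-\gamma_k(j)\,\delta b_j\,(\mathcal N/2)^{j-1}\,[1+o(1)],
$$
$$
\sum_{k\ge2}\gamma_k(j)\,q^{k-2}=\frac{(j-1)^2}{j\,[\,j-2q-(j-2)q^2\,]^{3/2}} . \tag{21}
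$$
*All $\gamma_k(j)$ are positive, so any one mode determines every virial coefficient. It determines the whole EOS among those analytic in the fugacity on $[0,e^{x_a})$, provided $d\Lambda_k/d\mathcal N>0$ for $\mathcal N\ge\mathcal N(x_a)$.*

By Eq. (12) and Appendix 1, the leading difference is the first-order shift of the classical mode $v=\mathrm{He}_k/\sqrt{k!}$, for which $\Lambda_k=k$. Equation (5) then gives
$$
\gamma_k(j)=k\Big(J_k-\frac{J_{k-1}}j\Big),\qquad J_k=\int\frac{\mathrm{He}_k^2\,e^{-jz^2/2}}{k!\,\sqrt{2\pi}}\,dz .
$$
Mehler's formula yields $\sum_kJ_kq^k=Q^{-1/2}$, with $Q=j-2q-(j-2)q^2$. Consequently
$$
j\sum_k\gamma_kq^{k-1}=\frac{d}{dq}\big[(j-q)Q^{-1/2}\big]=(j-1)^2\,q\,Q^{-3/2},
$$
which is Eq. (21). For $j\ge2$ all Taylor coefficients of $Q^{-3/2}$ are positive.

Analyticity then fixes the EOS up to $x_a$. Beyond $x_a$, Eq. (7) gives $a>0$, and uniqueness continues as shown in Appendix 2. The condition on the slope means that the frequency falls with temperature, which is the trend found in the superfluid range [7,9].

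With $b_2=3\sqrt2/8$ [16], we obtain for every $k\ge2$
$$
\frac{\omega_k^2}{\omega_z^2}=\frac{7k+5}{5}-\frac7{320}\,\frac{(2k-3)!!}{(2k-4)!!}\Big(\frac{T_F}T\Big)^3+o\big((T_F/T)^3\big). \tag{22}
$$
The dip below the classical frequency, noted for $k=2$ in Refs. [6,7], thus occurs for all higher-nodal modes. As a check, inserting the $k=2$ case into Eq. (17) returns $E=3Nk_BT\,(1-\frac3{16}e^{x_0}+\dots)$, the virial energy of the trapped gas.

### D. Superfluid density

Once Result 2 has fixed the EOS, the only unknown in Eq. (15) is $G(x)=f_p\,\bar s^2\,n_{s1}/n_{n1}$. Its average over the cloud is again an Abel transform, $\langle G/f_p\rangle=IG/\mathcal N$. Inverting it gives the following formula.

**Result 4.** *The mean and variance of the response to a cubic pulse, as functions of temperature, determine the superfluid density through*
$$
\frac{n_{s1}}{n_{n1}}=\frac1{16f_p\bar s^2}\,\frac d{dx}\,I\Big[\mathcal N\big(25\sigma^2\langle u^2\rangle-49\langle\rho^2\rangle\big)\Big]. \tag{23}
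$$

The three-dimensional superfluid density is proportional to $dn_{s1}/dx$ [9]. One response function therefore fixes every coefficient of Landau's equations (13).

### E. Sensitivity to errors

Varying Eq. (17) gives
$$
\delta\ln E=\frac{140\,\delta W}{(15W-43)(33-5W)}+\int_\theta^\infty\frac{420\,\delta W}{(33-5W)^2}\,\frac{d\theta'}{\theta'} .
$$
Suppose the relative frequency error is at most $\eta$ below $\theta_{\max}$, and the virial expansion supplies the curve above it. For $3.6\le W\le4.2$, to first order in $\eta$,
$$
|\delta\ln E|\le\big[6.2+24.5\ln(\theta_{\max}/\theta)\big]\,\eta .
$$
For $\eta=10^{-3}$, $\theta=0.1$ and $\theta_{\max}=1$, the worst-case error is about 6%. With present frequency errors of a few permille [7], the method is therefore less precise than that of Ref. [4].

Using the single $k=2$ line in place of the centroid $W$ is an approximation. It neglects the small variational error [6] and the coupling to second sound, which shifts the $k=3$ line by about 0.5% in the calculation of Ref. [10]. Equation (23) is more demanding still, since it requires weak second-sound lines to be separated from dissipative broadening.

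## V. Conclusions and Outlook

The temperature dependence of a single higher-nodal frequency is a complete and stable measurement of the EOS of the unitary Fermi gas. The comparison made in Refs. [6,7] therefore has a converse: within a class $\mathcal K$, only an EOS close to the true one can reproduce the $k=2$ curve. Equations (17)–(19) and (23) make the reconstruction explicit, including the temperature scale, the Bertsch parameter and the superfluid density.

These statements hold within dissipationless 1D hydrodynamics. They do not account for damping or for the excess frequency of the $k=3$ mode reported in Ref. [7], and we have not evaluated the constant $C$ numerically. A natural next step is to measure $W$ against $E/E_0$ up to the virial regime, in a trap elongated enough to keep the axial motion hydrodynamic. This would give a temperature scale independent of any assumed EOS.

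## Appendix: Uniform estimates

### 1. Continuity of the coefficients

By the Arzelà–Ascoli theorem, the closure of $\mathcal K$ is compact in the supremum norm of $g$, and we replace $\mathcal K$ by this closure. The parameter set $\mathcal K\times[-\infty,X]$ of pairs $(g,x_0)$ is then compact.

Divide $\nu$, $n$ and $p$ by $2e^{x_0-z^2/2}$. The resulting functions are bounded above and below by positive constants. They depend continuously on $(g,x_0)$ in the supremum norm and equal $1$ at $x_0=-\infty$.

Consider the Hilbert space with squared norm $\int(v^2+v'^2)e^{-z^2/2}dz$. After division by $2e^{x_0}$, the forms $\int(pv'^2+nv^2)$ and $\int nv^2$ are norm-continuous families on this space. The first is coercive and the second is compact. Simple eigenvalues and their eigenfunctions, up to sign, therefore depend continuously on $(g,x_0)$ [17]. The forms are continuously differentiable in $\tau$ and $x_0$, which justifies Eq. (5).

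We have $\Phi'=\int_0^zv'^2+zv'^2-2\Lambda vv'$. It follows that $\Phi(0)$, $\Phi\in L^1(e^{-z^2/2}dz)$ and $\Phi'\in L^1(e^{-z^2}dz)$ depend continuously on $(g,x_0)$. By Eqs. (7) and (9), so do $a$ and $K\in L^1(e^{-2y}dy)$.

We combine this with compactness, the $O(e^x)$ bounds on $\kappa_\tau$ and $x-x_\tau$, and the continuity of translations in $L^1$. Uniformly on $\mathcal K$:

- (i) $\bar a$ is bounded, and for $k=2$ it satisfies $\bar a\ge a_{\min}>0$.
- (ii) $\int|\bar K|e^{-2y}dy\le C_K$ for some constant $C_K$, and $\int|\bar K|e^{-jy}dy\to0$ as $j\to\infty$, uniformly in $x$.
- (iii) As $x\to-\infty$, $\bar a$ and $\bar K$ tend to their classical values, the latter in $L^1(e^{-2y}dy)$.

### 2. Solution of the Volterra equation

Put $Y=e^{-2x}H$, which is bounded by admissibility. Equation (12) becomes
$$
\bar a(x)Y(x)-\int_0^\infty\bar K(x,y)\,e^{-2y}\,Y(x-y)\,dy=S(x), \tag{A1}
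$$
where $S=-e^{-2x}\mathcal N[\Lambda^{(1)}-\Lambda^{(0)}]$. The quantity $\|S\|=\sup|S|$ is bounded above and below by multiples of $d_\omega$. Properties (i) and (ii) immediately give $d_\omega\le C\,d_{\rm EOS}$.

For the converse, first use the classical coefficients (10). The left side of Eq. (A1) is then a convolution that multiplies $e^{\beta x}$ by $(\beta+1)^2/(\beta+2)^2$. Its inverse is
$$
S\mapsto S(x)+\int_0^\infty(2+y)\,e^{-y}S(x-y)\,dy ,
$$
which has norm 4 on bounded functions.

By (iii), there is an $x_b$ such that for $x\le x_b$ the actual operator differs from the classical one by at most $1/8$ in norm. Thus $Y_b=\sup_{x\le x_b}|Y|$ obeys $Y_b\le4(\|S\|+Y_b/8)$, that is, $Y_b\le8\|S\|$.

By (ii), choose $j>2$ with $\int|\bar K|e^{-jy}dy\le a_{\min}/2$, and set
$$
Y_c=\sup_{x_b\le x\le X}e^{-(j-2)(x-x_b)}|Y(x)| .
$$
Splitting the integral in Eq. (A1) at $y=x-x_b$ gives
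$$
a_{\min}Y_c\le\|S\|+\tfrac12a_{\min}Y_c+C_KY_b .
$$
Hence $Y_c\le2(1+8C_K)\|S\|/a_{\min}$. Together with the bound on $Y_b$, this proves $d_{\rm EOS}\le C\,d_\omega$.

Finally, consider Result 3 with $S=0$. Let $x_*\ge x_a$ be the largest value up to which $H=0$, and suppose $x_*<X$. All interpolating EOS give the same cloud at $x_0=x_*$, and it has $a>0$. By continuity, $\bar a$ has a positive lower bound on a short interval $[x_*,x_*+y_0]$. There the integral in Eq. (A1) extends only over $y\le y_0$, and by (ii) its operator norm tends to zero with $y_0$. Thus $Y=0$ on this interval for small $y_0$, contradicting the choice of $x_*$.

## References

[1] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation* (Oxford University Press, 2003).

[2] T.-L. Ho, Phys. Rev. Lett. **92**, 090402 (2004).

[3] S. Nascimbène, N. Navon, K. J. Jiang, F. Chevy, and C. Salomon, Nature **463**, 1057 (2010).

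[4] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[5] Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **87**, 033620 (2013).

[6] M. K. Tey *et al.*, Phys. Rev. Lett. **110**, 055303 (2013).

[7] E. R. Sánchez Guajardo, M. K. Tey, L. A. Sidorenkov, and R. Grimm, Phys. Rev. A **87**, 063601 (2013); arXiv:1304.5118.

[8] G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **105**, 150402 (2010).

[9] Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **88**, 043630 (2013).

[10] X.-J. Liu and H. Hu, arXiv:1410.1336.

[11] R. Combescot and X. Leyronas, Phys. Rev. Lett. **89**, 190405 (2002); see also arXiv:cond-mat/0405146.

[12] P. B. Patel *et al.*, Science **370**, 1222 (2020).

[13] M. Zhao, J. Qi, and X. Chen, arXiv:2407.17223.

[14] J. E. Thomas, J. Kinast, and A. Turlapov, Phys. Rev. Lett. **95**, 120402 (2005).

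[15] H. Hu, E. Taylor, X.-J. Liu, S. Stringari, and A. Griffin, New J. Phys. **12**, 043040 (2010).

[16] T.-L. Ho and E. J. Mueller, Phys. Rev. Lett. **92**, 160404 (2004).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. IV and VII.
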